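# Wild Automorphisms and the Cohen–Macaulay Property of Moduli Spaces of Curves

Claude

*Autonomous unpublished manuscript*

## Abstract

The coarse moduli space $M_g$ of smooth curves of genus $g$ is Cohen–Macaulay in characteristic $0$. We determine exactly when it is Cohen–Macaulay in characteristic $p$. For $g\ge 3$ this happens if and only if no curve of genus $g$ has an automorphism of order $p$, or $(g,p)$ is $(3,7)$ or $(5,11)$. We also settle the same question for the moduli space of hyperelliptic curves in odd characteristic.

In Chapter 1, we collect facts about rings of invariants. In Chapter 2, we construct wild automorphisms with small normalizers. In Chapter 3, we study deformations of the curve $y^2=x^p-x$. In Chapters 4 and 5, we prove the main results.

## Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $M_g$ be the coarse moduli space of smooth curves of genus $g\ge2$ over $k$. Its completed local ring at a curve $X$ is $S^{\operatorname{Aut}(X)}$, where $S\cong k[[t_1,\dots,t_{3g-3}]]$ is the universal deformation ring of $X$. Call the pair $(g,p)$ *wild* if some curve of genus $g$ over $k$ has an automorphism of order $p$.

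If $(g,p)$ is not wild, then $M_g$ is Cohen–Macaulay by Hochster and Eagon [9]. Igusa [11] exhibits $M_2$ as a quotient of a hypersurface by $\mu_5$, so $M_2$ is always Cohen–Macaulay. The singular locus of $M_g$ is also known in all characteristics [13]. We know of no earlier determination of the wild pairs with $g\ge3$ for which $M_g$ is Cohen–Macaulay.

Ellingsrud and Skjelbred [6], Fogarty [8], Kemper [12], and Lorenz and Pathak [14] showed that group cohomology in low degree obstructs the Cohen–Macaulay property. In Chapter 1, we recall their criterion. For a Sylow subgroup of order $p$, the first degree in which the group has cohomology is determined by the normalizer. In Chapter 2, we find curves whose normalizers are small enough for the criterion to apply.

This method says nothing when $p=2g+1$. The only curve with an automorphism of order $p$ is then Roquette's curve $y^2=x^p-x$ [15], for which the normalizer acts through all of $\mathbb F_p^\times$. In Chapter 3, which contains the main new argument, we study the cohomology of its deformation ring. We express an Euler characteristic as a sum over the lifts of the automorphism to characteristic $0$. The sum vanishes for $p\ge13$, but not for $p=7$ or $11$.

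In Chapter 4, we prove our main theorem: *For $g\ge3$, the space $M_g$ is Cohen–Macaulay if and only if $(g,p)$ is not wild or is one of $(3,7)$ and $(5,11)$.* The wild pairs are listed in Lemma 2.1.

In Chapter 5, we treat hyperelliptic curves: *For $p$ odd and $g\ge3$, their coarse moduli space is Cohen–Macaulay if and only if $p\nmid(2g+1)(2g+2)$ or $p=2g+1$.*

## Chapter 1. Rings of invariants

Throughout this chapter let $S=k[[t_1,\dots,t_n]]$, with maximal ideal $\mathfrak m$, and let $G$ be a finite group acting on $S$ by $k$-automorphisms. The first lemma is the criterion of [6, 12, 14].

**Lemma 1.1.**

(a) *If $H^i(G,S)=0$ for $1\le i\le n-2$, then $S^G$ is Cohen–Macaulay.*

(b) *Let $i\ge1$ be least with $H^i(G,S)\ne0$. If the annihilator $\mathfrak a\subset S^G$ of some nonzero class in $H^i(G,S)$ has height at least $i+2$, then $S^G$ is not Cohen–Macaulay.*

*Proof.* For an ideal $\mathfrak a$ of $S^G$, the spectral sequence $E_2^{a,b}=H^a_{\mathfrak a}(H^b(G,S))$ converges to the cohomology of $R\Gamma(G,R\Gamma_{\mathfrak a}S)$. This vanishes in degrees less than the height of $\mathfrak a$.

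For (a), take $\mathfrak a$ maximal. No nonzero differential reaches $E^{a,0}$ with $a<n$, so $H^a_{\mathfrak a}(S^G)=0$. For (b), the nonzero term $E_2^{0,i}$ must die, and it can only map to $E^{i+1,0}$. So $H^{i+1}_{\mathfrak a}(S^G)\neq0$, although $i+1$ is less than the height of $\mathfrak a$. ∎

Suppose that $P\subset G$ has order $p$, that $N$ is its normalizer, and that $p\nmid|N/P|$. Then $P$ is a Sylow subgroup, and for every $\mathbb Z_{(p)}[G]$-module $M$,
$$H^i(G,M)=H^i(P,M)^{N/P}\qquad(i>0).\tag{1}$$

**Corollary 1.2.** *In this situation let $e$ be the order of the image of $N$ in $\operatorname{Aut}(P)$. Suppose that $\sigma-1$ has rank at least $2e+1$ on $\mathfrak m/\mathfrak m^2$, where $\sigma$ generates $P$. Then $S^G$ is not Cohen–Macaulay.*

*Proof.* By (1), $H^{2e-1}(G,k)\ne0$, and this is a direct summand of $H^{2e-1}(G,S)$. The higher cohomology of $S$ is supported on the image of the fixed loci of the subgroups of order $p$. These subgroups are conjugate to $P$, and their fixed loci have codimension at least $2e+1$. Apply Lemma 1.1(b). ∎

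**Lemma 1.3.** *Let $P=\langle\sigma\rangle$ have odd order $p$. Let $V_r$ be the indecomposable $k[P]$-module of dimension $r$, generated by $v$.*

(a) *The quotient $\operatorname{Sym}(V_r)/(\prod_i\sigma^iv)$ is $k[P]$-free in every degree greater than $p-r$.*

(b) *In degrees less than $p$, the ring $\operatorname{Sym}(V_3)^P$ agrees with a polynomial ring on one linear and one quadratic invariant.*

*Proof.* Part (a) is the periodicity theorem of Almkvist and Fossum [1]; see also [10] and Chapter 7 of [4]. Part (b) is due to Dickson; see Chapter 4 of [4]. ∎

## Chapter 2. Curves with automorphisms of order $p$

Throughout this chapter $X$ is a curve of genus $g\ge3$, and $P=\langle\sigma\rangle\subset\operatorname{Aut}(X)$ has order $p$ and normalizer $N$. Let $Y=X/P$ have genus $h$, and let $m_1,\dots,m_r$ be the conductors at the branch points. They are positive and prime to $p$, and
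$$2g-2=p(2h-2)+(p-1)s,\qquad s=\sum(m_i+1).\tag{2}$$

**Lemma 2.1.** *The pair $(g,p)$ is wild if and only if $2g-2=p(2h-2)+(p-1)s$ for some integers $h,s\ge0$ with $s\ne1$. If $p=2g+1$, then $X$ is isomorphic to $y^2=x^p-x$.*

*Proof.* Both conditions always hold for $p=2$, so let $p$ be odd. Necessity follows from (2). Conversely, since $H^2_{\text{ét}}(Y,\mathbb Z/p)=0$, any nonempty set of points of any curve $Y$, with any conductors prime to $p$, occurs for some cover. Conductors $1$ and $2$ give every $s\geq2$. If $s=0$, take an étale cover of an ordinary curve.

If $p=2g+1$, then $h=0$ and $s=3$. So there is one branch point, of conductor $2$, and completing the square gives the equation. ∎

The cotangent space of the deformation space of $X$ is $H^0(X,\omega^{2})$.

**Lemma 2.2.** *The rank of $\sigma-1$ on $H^0(X,\omega^2)$ is at least $3g-4-(4g-4)/p$. If $p=2$ and $h=1$, it is at least $g-1$.*

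*Proof.* The invariant quadratic differentials are the sections of a line bundle on $Y$ of degree $d\le(4g-4)/p$. They span a space of dimension at most $\max(d+1,0)$, and at most $\max(d,1)$ if $h=1$. ∎

For exact formulas see Bertin and Mézard [3].

**Lemma 2.3.** *We can choose $X$ and $P$ as follows.*

(a) *If $p=3$, then $N=P$.*

(b) *If $p\ge5$, $p\ne2g+1$ and $(g,p)$ is wild, then $|N/P|\le2$. In this case $g\ge4$.*

(c) *If $p=2$ and $g\ge4$, then $N=P$ and $h=1$.*

*Proof.* The group $N/P$ acts faithfully on $Y$ and preserves the branch points and their conductors. First let $p$ be odd, and fix a solution $(h,s)$ of (2) other than $(0,3)$. Then $g\geq p-1$. There are four cases.

1. $h\ge2$. A general $Y$ is ordinary and has at most two automorphisms.

2. $h=1$. Take $Y$ and the branch points general. No nontrivial translation preserves the branch set, so $|N/P|\le2$.

3. $h=0$ and $s=4$, so that $p\ge5$. Take $y^p-y=f(x)$ with $f=x^3+x$. An element of $N/P$ sends $f$ to $cf+b^p-b$, with $c\in\mathbb F_p^\times$ and $b\in k(x)$. This leaves only $x\mapsto\pm x$.

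4. $h=0$ and $s\ge5$. Take the least $m_2\in\{1,2\}$ such that $m_1=s-2-m_2$ is prime to $p$. Then $m_1\ge2$. Take $y^p-y=\sum b_jx^j$ with general coefficients, summed over $-m_2\le j\le m_1$ with $p\nmid j$. An element of $N/P$ must multiply the right side by some $c\in\mathbb F_p^\times$. For $x\mapsto\lambda x$ this gives $\lambda=c=\lambda^2$, so $\lambda=1$. For $x\mapsto\lambda/x$ it gives $m_1=m_2=2$ and $b_1^2b_{-2}/(b_{-1}^2b_2)\in\mathbb F_p$, which fails for general $b_j$. So $N=P$.

This proves (b). For (a), use Case 4 with $s=g+2$. For (c), take a general elliptic curve and $g-1\ge3$ general branch points of conductor $1$. A nontrivial automorphism $Q\mapsto Q_0\pm Q$ preserving them would impose one of finitely many nontrivial linear relations on them. So $N=P$. ∎

## Chapter 3. The curve $y^2=x^p-x$

Throughout this chapter let $p=2g+1\ge7$, let $X$ be the curve $y^2=x^p-x$, and let $G=\operatorname{Aut}(X)$. Let $\iota$ be the hyperelliptic involution, so that $G/\langle\iota\rangle=\operatorname{PGL}_2(\mathbb F_p)$. Let $\sigma(x,y)=(x+1,y)$ and $P=\langle\sigma\rangle$. The centralizer of $P$ is $\langle\sigma,\iota\rangle$. Its normalizer is $N=P\rtimes T$, where
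$$T=\{(x,y)\mapsto(\alpha^2x,\alpha y):\alpha^2\in\mathbb F_p^\times\}$$
is cyclic of order $2(p-1)=4g$.

Let $W$ be the ring of Witt vectors of $k$, with fraction field $K$. Let $R\cong W[[t_1,\dots,t_{3g-3}]]$ be the universal deformation ring of $X$, so that $S=R/pR$. We choose the $t_j$ to be eigenvectors of $\iota$. We write $\hat H^i(M)$ for the Tate cohomology $\hat H^i(P,M)$, which has period $2$.

### 3.1 A fixed point formula

By Lemma 2.1, the fixed scheme $Z\subset\operatorname{Spec}R$ of $\sigma$ meets the special fibre only at the closed point. So $Z$ is finite over $W$. Moreover $\hat H^i(M)$ has finite length for every finitely generated $R$-module $M$ with a compatible action of $\langle\sigma,\iota\rangle$.

Let $q(M)=\dim_k\hat H^0(M)-\dim_k\hat H^1(M)$. If $M^\pm$ are the eigenspaces of $\iota$, put
$$q_1(M)=q(M^+)+q(M^-),\qquad q_\iota(M)=q(M^+)-q(M^-).$$
These numbers are additive in exact sequences. The next lemma is a local form of the Atiyah–Bott formula [2]. Its proof is the usual Koszul localization argument (cf. [16]).

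**Lemma 3.1.** *For $\gamma\in\{1,\iota\}$,*
$$q_\gamma(R)=\sum_{\xi\in Z(\overline K)^\gamma}\det\bigl(1-\sigma\gamma\mid H^0(X_\xi,\omega^2)\bigr)^{-1},$$
*where $X_\xi$ is the lift of $X$ given by $\xi$.*

*Proof.* Let $I\subset W[P]$ be the augmentation ideal. Every $W[P]$-lattice has a filtration with quotients $W$ and $I$. We have $q(W)=1$, $q(I)=-1$ and $q(R^\pm\otimes I)=-q(R^\pm)$, and $q$ vanishes on modules of finite length. Hence
$$q_\gamma(M)=\operatorname{tr}(\sigma\gamma\mid M\otimes K),\qquad q_\gamma(R\otimes\Lambda)=q_\gamma(R)\operatorname{tr}(\sigma\gamma\mid\Lambda)$$
for $M$ finite over $W$ and for every $W[\langle\sigma,\iota\rangle]$-lattice $\Lambda$.

Let $\Lambda=I^{\oplus(3g-3)}$, with $\iota$ acting on the $j$th summand as it does on $t_j$. Map this summand to $R$ by $b\mapsto b(t_j)$. The image of $\Lambda$ generates the ideal of $Z$. So the Koszul homology $H_*$ of $\Lambda\to R$ is finite over $W$, and
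$$q_\gamma(R)\det(1-\sigma\gamma\mid\Lambda)=\sum_i(-1)^i\operatorname{tr}(\sigma\gamma\mid H_i\otimes\overline K).$$

The scheme $Z_{\overline K}$ is smooth and finite. So at each of its points $\xi$, the space $\Lambda\otimes\overline K$ surjects onto the cotangent space $H^0(X_\xi,\omega^2)$, and the Koszul homology at $\xi$ is the exterior algebra of the kernel. Only points fixed by $\gamma$ contribute to the trace. Now divide by $\det(1-\sigma\gamma\mid\Lambda)$, which is nonzero. ∎

**Proposition 3.2.** *If $p\ge13$, then $q_1(R)=q_\iota(R)=0$. If $p=7$ or $11$, then $q_1(R)=\pm1$.*

*Proof.* Let $\zeta\in\overline K$ be a primitive $p$th root of unity. Exponents of $\zeta$ are read in $\mathbb F_p$.

*The fixed points.* By the Riemann–Hurwitz formula, each $(X_\xi,\sigma)$ is isomorphic to a pair
$$X_a:\ y^p=f(x)=x^{a_1}(1-x)^{a_2},\qquad\sigma y=\zeta y,$$
where $a=(a_1,a_2,a_3)\in(\mathbb F_p^\times)^3$ has sum $0$ and is unique up to order.

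Every such pair reduces to $(X,\sigma)$ (cf. [5]). Indeed, lift $a_1,a_2$ to integers and put $x_0=a_1/(a_1+a_2)$ and $\lambda=\zeta-1$. The substitution $x=x_0+\lambda^{p/2}x'$, $y=f(x_0)^{1/p}(1+\lambda y')$ gives the reduction $y'^p-y'=cx'^2$, with $c\neq0$ and $\sigma y'=y'+1$. This has genus $g$.

The number of $\xi$ giving $(X_a,\sigma)$ is therefore $2p/|\operatorname{Aut}(X_a,\sigma)|=2/|\operatorname{Stab}_{S_3}(a)|$. So a sum over $Z(\overline K)$ is one third of the corresponding sum over ordered triples.

*The determinants.* Let $u_i=a_i^{-1}$. Then $\sigma$ multiplies a local parameter at the $i$th fixed point of $X_a$ by $\zeta^{u_i}$. Eichler's trace formula [7] gives
$$\operatorname{tr}(\sigma\mid H^0(\omega))=1+\sum_i\frac{\zeta^{u_i}}{1-\zeta^{u_i}},\qquad \operatorname{tr}(\sigma\mid H^0(\omega^2))=\sum_i\frac{\zeta^{2u_i}}{1-\zeta^{u_i}}.\tag{3}$$
Comparing traces and dimensions, we see that the eigenvalues on $H^0(\omega^2)$ arise from those on $H^0(\omega)$ by adding all primitive $p$th roots of unity and removing the three $\zeta^{u_i}$. So
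$$\det(1-\sigma\mid H^0(\omega^2))=\frac{p\,D_a}{\prod_i(1-\zeta^{u_i})},\qquad D_a=\det(1-\sigma\mid H^0(\omega)).$$

The eigenvalue $\zeta^{-t}$ has multiplicity $\sum_i\langle ta_i/p\rangle-1$ on $H^0(\omega)$, where $\langle\ \rangle$ denotes the fractional part and $t\neq0$. So exactly one of $\zeta^{\pm t}$ occurs, and
$$D_a=(-1)^\mu\,\zeta^{E/2}\prod_{t=1}^g(\zeta^{-t/2}-\zeta^{t/2}).$$
Here $E$ is the sum of the exponents that occur, and $\mu$ is the number of $t\in\{1,\dots,g\}$ for which $\zeta^{-t}$ occurs. The product has square $(-1)^gp$, so up to sign it is the quadratic Gauss sum $\mathfrak g$.

Lift the $a_i$ to integers with sum $0$. Then $\mu+g=-\sum_i\sum_{t=1}^g\lfloor ta_i/p\rfloor$. Gauss's lemma, in the form
$$\Bigl(\frac bp\Bigr)=(-1)^{\sum_{t=1}^g\lfloor tb/p\rfloor+(b-1)(p^2-1)/8},$$
shows that $(-1)^\mu=\pm\bigl(\frac{a_1a_2a_3}{p}\bigr)$, with a sign depending only on $p$.

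To find $E$, choose a uniformizer $\theta$ of $\mathbb Z_p[\zeta]$ with $\zeta\equiv\sum_{j\le4}\theta^j/j!\pmod{\theta^5}$. Then
$$\frac{\zeta^u}{1-\zeta^u}\equiv-\frac1{u\theta}-\frac12-\frac{u\theta}{12}\pmod{\theta^2}.$$
The first trace in (3) is congruent to $g+E\theta$, and $\sum1/u_i\equiv0\pmod p$. So $E=-(u_1+u_2+u_3)/12$.

*The sum for $\gamma=1$.* We have shown that
$$q_1(R)=\pm\frac1{3p\,\mathfrak g}\sum_a\Bigl(\frac{a_1a_2a_3}p\Bigr)\prod_{i=1}^3\bigl(\zeta^{u_i/24}-\zeta^{25u_i/24}\bigr).$$
Expand the product and sum first over the scalar multiples of $a$. Each inner sum is a Gauss sum, and we obtain
$$q_1(R)=\pm\frac1{3p}\sum_{\alpha\in\{1,25\}^3}(-1)^{\#\{i\,:\,\alpha_i=25\}}\sum_{[a]}\Bigl(\frac{Q_\alpha(a)}p\Bigr),$$
where $Q_\alpha=\alpha_1a_2a_3+\alpha_2a_1a_3+\alpha_3a_1a_2$.

We may let $[a]$ run over the whole projective line $a_1+a_2+a_3=0$, because each of the three added points contributes $\bigl(\frac{-1}p\bigr)$ for every $\alpha$, and these terms cancel. The inner sum is then $0$ if $Q_\alpha$ is nondegenerate on this line, and $\pm p$ otherwise. The discriminant $\sum\alpha_i^2-2\sum_{i<j}\alpha_i\alpha_j$ equals
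$$-3,\qquad 3\cdot5^2\cdot7,\qquad-3^2\cdot11,\qquad-3\cdot5^4$$
when $0$, $1$, $2$, $3$ of the $\alpha_i$ equal $25$. So all terms vanish for $p\ge13$. For $p=7$ or $11$, three equal terms remain, and $q_1(R)=\pm1$.

*The sum for $\gamma=\iota$.* There are $p-1$ points fixed by $\iota$, given by the triples with two equal entries. They correspond to the curve $y^2=x^p+1$ with $\sigma x=\zeta x$, for all choices of $\zeta$. The quadratic differentials have the basis $x^idx^2/y^2$ ($0\le i\le p-3$) and $x^idx^2/y$ ($0\le i\le g-3$). So the determinant of $1-\sigma\iota$ is
$$\frac p{1-\zeta}\prod_{t=2}^{g-1}(1+\zeta^t).$$
Since $\prod_{t=1}^g(1+\zeta^t)=\pm\zeta^{-1/16}$, its inverse is
$$\pm\frac1p\bigl(\zeta^{1/16}+\zeta^{-7/16}-\zeta^{25/16}-\zeta^{33/16}\bigr).$$
For $p\ge13$ none of these exponents is zero, so the trace to $\mathbb Q$ is $0$. ∎

### 3.2 The action of the normalizer

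Let $J\subset R$ be the ideal generated by the $\iota$-odd elements, and let $A=R/J$. This is the hyperelliptic deformation ring, with universal curve $y^2=\prod_{i\in\mathbb F_p}(x-x_i)$. The group $N$ fixes the point $\infty$.

Let $\mathcal L$ be the cotangent line at $\infty$, and let $\mathcal E=A\oplus Ax$ be the module of functions with at most a double pole there. There is an $N$-equivariant exact sequence
$$0\to A\to\mathcal E\to\mathcal L^{-2}\to0.$$
By the Kodaira–Spencer isomorphism, $J/J^2$ consists of the differentials $\varphi(x)\,dx^2/y$ with $\deg\varphi\le g-3$. Since $dx^2/y$ vanishes to order $p-6$ at $\infty$,
$$J/J^2\cong\operatorname{Sym}^{g-3}\mathcal E\otimes\mathcal L^{p-4}.\tag{4}$$
This module has a filtration with quotients $\mathcal L^3,\mathcal L^5,\dots,\mathcal L^{p-4}$.

Let $\eta$ be the character of $T$ on $\mathcal L\otimes k$, and let $\rho=\eta^p$. Both characters are faithful, $\rho^2=\eta^2$, and $\rho(\iota)=-1$. We identify characters with their Teichmüller lifts.

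**Lemma 3.3.** *Let $\delta\in\{0,1\}$.*

(a) *If $w=pm+2\delta$, then $\hat H^\delta(\mathcal L^w)$ has dimension one and character $\rho^m$. For all other $w$ it is zero.*

(b) *The periodicity class $u\in H^2(P,W)$ has character $\rho^{-2}$.*

(c) *If $v\not\equiv0$ and $v-2r\not\equiv2\pmod p$, then $\hat H^*(\operatorname{Sym}^r\mathcal E\otimes\mathcal L^v)=0$.*

*Proof.* Let $\epsilon_i\in\mathcal E\otimes\mathcal L^2$ be the section that maps to $1\in A$ and vanishes at $x_i$; it is the intrinsic form of $x-x_i$. The group $N$ permutes the $\epsilon_i$. The sections $e_i=\epsilon_{i+1}-\epsilon_i$ of $\mathcal L^2$ identify $A$ with the completed local ring of $\operatorname{Proj}W[e_i]/(\sum e_i)$ at the only $P$-fixed point of its special fibre. They identify $\mathcal L^2$ with $\mathcal O(1)$.

Let $\Lambda_d$ be the degree $d$ part of $W[e_i^{\pm1}]$. Tate cohomology is supported at the fixed point, so it is unchanged by completion. Hence
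$$\hat H^*(\mathcal L^{2d})=\hat H^*\bigl(\Lambda_d/(\textstyle\sum e_i)\Lambda_{d-1}\bigr).$$
The permutation module $\Lambda_d$ has one fixed monomial if $p\mid d$, and none otherwise. This gives the dimensions in (a) for even $w$.

The product $\nu$ of the $P$-translates of a $T$-eigenvector generating $\mathcal L$ is a $P$-invariant generator of $\mathcal L^p$, with character $\rho$. Multiplication by powers of $\nu$ reduces (a) to the range $0\le w\le 2p-2$ with $w$ even, and the assertion on characters to $w=0$ and $w=2$. The group $\hat H^0(A)$ is spanned by $1$.

The $N$-cocycle $n\mapsto n\epsilon_0-\epsilon_0$ reduces to a nonzero homomorphism $P\to\mathcal L^2\otimes k$. So its class spans $\hat H^1(\mathcal L^2)$ and is $T$-invariant. This proves (a). It also shows that $\operatorname{Hom}(P,k)\cong H^2(P,W)$ has character $\eta^{-2}$, which is (b).

For (c), filter by the degree in $x$. The quotients are $\mathcal L^{v-2j}$ for $0\le j\le r$. By hypothesis, the quotients with nonzero cohomology come in adjacent pairs $j,j-1$, with $v-2j=pm$ and $p\nmid j$. The element $\epsilon_0^j\nu^m$ lifts $\nu^m$, and modulo lower degrees
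$$(\sigma-1)(\epsilon_0^j\nu^m)\equiv j(\sigma\epsilon_0-\epsilon_0)\,\epsilon_0^{j-1}\nu^m.$$
So the connecting map of each pair is an isomorphism. ∎

By (4), $(J/J^2)\otimes k$ is the module $V_{g-2}$, generated by $x^{g-3}dx^2/y$. Lift this generator to an element $t\in J$ of character $\eta^3$, and put $z=\prod_i\sigma^it$. Then $z\in J^p$ is $P$-invariant and has character $\rho^3$.

**Lemma 3.4.** *We have $\hat H^*(R/zR)=\hat H^*(R/J^{g+4})$.*

*Proof.* Note that $z\in J^{g+4}$, since $p\ge g+4$. In the initial form $\bar z\in\operatorname{Sym}^p(J/J^2)$, the coefficient of $t^p$ is a unit. So the $J$-adic graded pieces of $R/zR$ are those of $\operatorname{Sym}(J/J^2)/(\bar z)$, and they are free over $A$. By Lemma 1.3(a), their closed fibres are $k[P]$-free in degrees at least $g+4$. By Nakayama's lemma these pieces are induced modules, so they have no Tate cohomology. The lemma follows because $R/zR$ is $J$-adically complete. ∎

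We will use the exact sequences
$$0\to\hat H^i(R)/z\hat H^i(R)\to\hat H^i(R/zR)\to\hat H^{i+1}(R)[z]\to0\tag{5}$$
and, for $i\ge1$,
$$0\to H^i(G,R)\to H^i(G,S)\to H^{i+1}(G,R)\to0.\tag{6}$$
The second holds because, by (1), $p$ kills the higher cohomology of $R$.

**Proposition 3.5.** *If $p\ge13$, then $H^i(G,S)\ne0$ for some $i$ with $2\le i\le g+3$.*

*Proof.* By Proposition 3.2, $q(R^+)=0$. The element $1$ is not a trace, so $\hat H^0(R^+)\ne0$. Hence $\hat H^1(R)^\iota\ne0$.

By (4), $R/J^{g+4}$ has a filtration with quotients $\mathcal L^w$, where $w=0$ or $3\le w\le(g+3)(p-4)$. If such a $w$ equals $pm+2$, then $1\le m\le g$. The element $z$ acts nilpotently on $\hat H^1(R)$. So by Lemmas 3.3(a) and 3.4 and by (5), $\hat H^1(R)$ is generated over $k[z]$ by eigenvectors with characters $\rho^m$, where $1\le m\le g$.

For one such generator $c$, some $z^jc$ is nonzero and $\iota$-invariant. Take $c$ if $m$ is even, and $zc$ if $m$ is odd. This is a nonzero class with character $\rho^i$, where $i$ is even and $2\le i\le g+3$. Its product with $u^{i/2}$ is nonzero and $T$-invariant. So $H^{i+1}(G,R)\ne0$ by (1), and $H^i(G,S)\ne0$ by (6). ∎

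**Proposition 3.6.** *If $p=7$ or $11$, then $H^i(G,S)=0$ for $1\le i\le4g-2$.*

*Proof.* We first show that
$$\dim\hat H^0(R/J^{g+4})+\dim\hat H^1(R/J^{g+4})\le2.\tag{7}$$
There are two cases.

1. $p=7$. The graded pieces are $\mathcal L^{3d}$ for $0\le d\le6$. By Lemma 3.3(a), only $d=0$ and $d=3$ contribute, with one dimension each.

2. $p=11$. Now $J/J^2=\operatorname{Sym}^2\mathcal E\otimes\mathcal L^7$, and we must consider $J^d/J^{d+1}$ for $d\le8$. The equation $\Delta$ of the Veronese conic spans a line $\mathcal L^{10}\subset J^2/J^3$. Filtering $J^d/J^{d+1}$ by the powers of $\Delta$ gives the quotients
$$\operatorname{Sym}^{2i}\mathcal E\otimes\mathcal L^{7i+10l},\qquad i+2l=d.$$
By Lemma 3.3(c), such a quotient has no Tate cohomology unless $l\equiv7i$ or $l\equiv3i-2\pmod{11}$. For $d\le7$ this leaves $(i,l)=(0,0)$ and $(1,1)$. The first quotient is $A$, and the second is filtered by $\mathcal L^{13},\mathcal L^{15},\mathcal L^{17}$. Each contributes one dimension.

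   Let $d=8$. The line spanned by $\Delta^4$ is $\mathcal L^{40}$, which has no Tate cohomology. The closed fibre $\operatorname{Sym}^8V_3$ has dimension $45$, and by Lemma 1.3(b) it has five Jordan blocks. The invariant Laplacian sends $\Delta^l$ to $2l(2l+1)\Delta^{l-1}$, so its fourth power sends $\Delta^4$ to $9!\neq0$. Hence $k\Delta^4$ is a direct summand. The quotient has dimension $44$ and four blocks, so it is free. As in Lemma 3.4, the piece $d=8$ contributes nothing.

This proves (7). On a module of finite length, the kernel and cokernel of $z$ have the same dimension. So Lemma 3.4, (5) and (7) show that $\hat H^0(R)\oplus\hat H^1(R)$ is a cyclic $k[z]$-module. Since $\hat H^0(R)\ne0$ and $z$ acts nilpotently, we get $\hat H^1(R)=0$. Proposition 3.2 then gives $\hat H^0(R)=k\cdot1$.

Thus the higher cohomology of $P$ on $R$ is spanned by the powers of $u$. By Lemma 3.3(b), $u^j$ is $T$-invariant only if $4g\mid2j$. So $H^i(G,R)=0$ for $1\le i\le4g-1$, and (6) gives the result. ∎

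## Chapter 4. The main result for all curves

**Theorem 4.1.** *Let $k$ be an algebraically closed field of characteristic $p>0$, and let $g\ge3$. Then $M_g$ is Cohen–Macaulay if and only if $(g,p)$ is not wild, or $(g,p)=(3,7)$, or $(g,p)=(5,11)$.*

*Proof.* By Lemma 1.1(a), $M_g$ is Cohen–Macaulay at every curve with no automorphism of order $p$. So assume that $(g,p)$ is wild. There are six cases.

(a) $p=2$ and $g\ge4$. Take the curve of Lemma 2.3(c). By Lemma 2.2, the rank of $\sigma-1$ is at least $3$. Corollary 1.2 applies with $e=1$.

(b) $p=2$ and $g=3$. Let $X$ be the curve
$$y^2+y=x^3+\frac1{x^2+x},$$
with hyperelliptic involution $\iota$. Put $\tau(x,y)=(x+1,\,y+x+\beta)$, where $\beta^2+\beta=1$. Then $\tau^2=\iota$. On the $x$-line every automorphism fixes $\infty$ and preserves $\{0,1\}$. So $G=\operatorname{Aut}(X)=\langle\tau\rangle$ has order $4$.

On the span of the $x^i\,dx^2/(x^2+x)^2$ with $0\le i\le4$, the operator $\tau-1$ has rank $2$ and square zero. On all of $H^0(X,\omega^2)$ its square is $\iota-1$, which is nonzero because $\omega^2$ is very ample. So $\tau-1$ has rank at least $3$, and the fixed locus of $\tau$ has codimension at least $3$.

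The homomorphism $G\to\mathbb F_2\subset k$ with kernel $\langle\iota\rangle$ is a nonzero class in $H^1(G,S)$. By the projection formula, it is killed by the image of the trace $S^{\langle\iota\rangle}\to S^G$. This trace is surjective away from the image of the fixed locus of $\tau$. So Lemma 1.1(b) applies.

(c) $p=3$. Take the curve of Lemma 2.3(a). The rank of $\sigma-1$ is at least $(5g-8)/3>2$. Corollary 1.2 applies with $e=1$.

(d) $p\ge5$ and $p\ne2g+1$. Take the curve of Lemma 2.3(b). Since $g\ge4$, the rank of $\sigma-1$ is at least $(11g-16)/5>5$. Corollary 1.2 applies with $e\le2$.

(e) $p=2g+1\ge13$. Take the curve of Chapter 3. The higher cohomology of $S$ has finite length, so the annihilator of a nonzero class has height $3g-3$. By Proposition 3.5, there is such a class in some degree at most $g+3\le3g-5$. Lemma 1.1(b) applies.

So $M_g$ is not Cohen–Macaulay in cases (a)–(e).

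(f) $(g,p)=(3,7)$ or $(5,11)$. By Lemma 2.1, we need only consider the curve of Chapter 3. By Proposition 3.6 and Lemma 1.1(a), $M_g$ is Cohen–Macaulay there. ∎

**Corollary 4.2.** *In each positive characteristic, $M_g$ is Cohen–Macaulay for only finitely many $g$. In characteristics $2$ and $3$, it is not Cohen–Macaulay for any $g\geq3$.*

*Proof.* For odd $p$, Lemma 2.1 shows that $(g,p)$ is wild whenever $g$ lies in the semigroup generated by the coprime integers $p$ and $(p-1)/2$. For $p=2$, every pair is wild. ∎

## Chapter 5. The main result for hyperelliptic curves

Let $p$ be odd, and let $H_g$ be the coarse moduli space of hyperelliptic curves of genus $g$ over $k$. Its completed local rings are rings of invariants of power series rings in $2g-1$ variables. The cotangent space of such a power series ring consists of the differentials $\varphi(x)\,dx^2/y^2$ with $\deg\varphi\le2g-2$.

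**Theorem 5.1.** *Let $p$ be odd and let $g\ge3$. Then $H_g$ is Cohen–Macaulay if and only if $p\nmid(2g+1)(2g+2)$ or $p=2g+1$.*

*Proof.* An element of order $p$ in $\operatorname{PGL}_2(k)$ is conjugate to $x\mapsto x+1$. It can preserve a set of $2g+2$ points only if $2g+2=rp+\varepsilon$ with $\varepsilon\in\{0,1\}$. If there is no such expression, Lemma 1.1(a) applies at every point. Otherwise there are two cases.

(a) $r=1$. Then $p=2g+1$, and we need only consider the curve of Chapter 3. By Lemma 3.3(a), $\hat H^0(A)=k\cdot1$ and $\hat H^1(A)=0$. As at the end of the proof of Proposition 3.6, $H^i(G,A/pA)=0$ for $1\le i\le4g-2$. So $H_g$ is Cohen–Macaulay.

(b) $r\ge2$. Take $y^2=\prod_{j=1}^r(x^p-x-c_j)$ with general $c_j$, and let $\sigma(x,y)=(x+1,y)$. The group $N/\langle\sigma,\iota\rangle$ acts faithfully, by affine maps, on the line with coordinate $x^p-x$, and it preserves $\{c_j\}$. So it is trivial if $r\ge3$, and has order at most $2$ if $r=2$.

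The $\sigma$-invariant polynomials of degree at most $2g-2$ form a space of dimension at most $r$. So $\sigma-1$ has rank at least $r(p-1)+\varepsilon-3$ on the cotangent space. This is at least $3$ if $r\ge3$. If $r=2$, then $p=g+1\ge5$, and the rank is at least $5$. By Corollary 1.2, $H_g$ is not Cohen–Macaulay. ∎
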